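\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\til}{\mathsf{til}}
\newcommand{\nd}{\overline{\deg}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ore}{\delta_{\mathrm{Ore}}}

\begin{document}

\title{An exact form of Koml\'os's tiling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koml\'os found the minimum degree that forces $k-o(n)$ vertex-disjoint copies of a fixed graph $H$ in an $n$-vertex graph, and Hladk\'y, Hu and Piguet added a qualitative stability statement. We remove the error term. If the degree bound is raised by an explicit constant, often zero, then there are $k$ disjoint copies whenever $Cn^{1-1/\sigma}\le k\le n/v(H)-C$. Here $\sigma$ is the least size of a colour class in an optimal colouring of $H$. We also prove stability with the optimal, linear, dependence on the edit distance. Both results need only an Ore-type condition. Finally, we give a degree sequence condition that strengthens the theorems of Piguet and Saumell and of Hyde, Liu and Treglown.
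\end{abstract}

\maketitle

\section{Introduction}

The \emph{tiling number} $\til(H,G)$ is the largest number of vertex-disjoint copies of $H$ in $G$. A basic extremal problem asks for the minimum degree that forces $\til(H,G)\ge k$. For cliques, the exact answer follows from the Hajnal--Szemer\'edi Theorem~\cite{HS}, whose Ore-type version is due to Kierstead and Kostochka~\cite{KK}. Exact answers are also known for some particular graphs, such as the claw~\cite{EO} and $K_4$ minus an edge~\cite{Kaw}. For general $H$, Koml\'os~\cite{Kom} solved the problem asymptotically. In this paper we determine the threshold up to an explicit additive constant for every $H$, and exactly for many $H$.

\subsection{Koml\'os's Theorem and its refinements}

Throughout, $H$ is a fixed graph of order $h$ and chromatic number $r\ge2$.

\begin{defn}
Let $\sigma$ be the least size of a colour class in a proper $r$-colouring of $H$, and let $\omega=(h-\sigma)/(r-1)$. For real $k\in[0,n/h]$ put
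\[
m(n,k)=\frac{n-\sigma k}{r-1},\qquad \delta(n,k)=n-m(n,k)=\frac{(r-2)n+\sigma k}{r-1}.
\]
An $n$-vertex graph is a \emph{$k$-bottleneck graph} if it has $r-1$ disjoint independent sets of size $\lfloor m(n,k)\rfloor$, each completely joined to its complement. The graph on the remaining vertices is arbitrary. We write $D_k(G)$ for the least number of edge additions and deletions that turn $G$ into a $k$-bottleneck graph.
\end{defn}

The first part of the next theorem is due to Koml\'os, and the second to Hladk\'y, Hu and Piguet.\footnote{The formulas for the class sizes of bottleneck graphs in the arXiv version of~\cite{HHP} contain a misprint. We use the sizes that match the degree bound.}

\begin{thm}[\cite{Kom,HHP}]\label{thm:old}
Let $x\in[0,1]$ and $\epsilon>0$, let $n$ be large, and put $k=xn/h$. Every $n$-vertex graph $G$ with minimum degree at least $\delta(n,k)$ has $\til(H,G)\ge k-\epsilon n$. If moreover $x<1$ and $D_k(G)>\epsilon n^2$, then $\til(H,G)\ge k+\epsilon'n$, where $\epsilon'=\epsilon'(H,x,\epsilon)>0$.
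\end{thm}

Other work has gone in two directions. The first concerns the error term when $x=1$. Shokoufandeh and Zhao~\cite{SZ} reduced it to a constant. Gao, Guo, Wang and Zhang~\cite{GGWZ} recently did the same under an Ore-type condition, as conjectured in~\cite{KOT}. Applied to an auxiliary complete multipartite graph, these results also give a bounded error for fixed rational $x>0$, but the bound depends on the denominator of $x$.

The second direction keeps the error $\epsilon n$ and weakens the hypothesis. Write $m=m(n,xn/h)$. Piguet and Saumell~\cite{PS} showed that, up to lower order terms, the degree bound can be dropped for $(1-x)n/(r-1)$ vertices. Hyde, Liu and Treglown~\cite[Theorem~1.5]{HLT} showed that it suffices for the degree sequence $d_1\le\dots\le d_n$ to satisfy
\begin{equation}\label{eq:HLT}
d_i\ge n-m-\frac{(r-1)x\sigma}{h-x\sigma}\,(m-i)\qquad\text{for }1\le i\le m.
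\end{equation}

We improve on both lines of work. Let $\ore(G)$ be the minimum of $\frac12(\deg v+\deg v')$ over distinct non-adjacent vertices $v,v'$, or $\infty$ if $G$ is complete. It is at least the minimum degree of $G$.

\begin{defn}
Let $\tau(H)$ be the least $t$ for which $V(H)$ can be split into an independent set of fewer than $\sigma$ vertices, $r-2$ further independent sets, and a set that induces a forest of stars with maximum degree at most $t$. Empty sets are allowed.
\end{defn}

The definition of $\sigma$ gives $\tau(H)\ge1$. Moving one vertex from a smallest colour class to another class shows that $\tau(H)<h$. Our main result has no error term.

\begin{thm}\label{thm:exact}
For every $H$ there is a constant $C$ with the following property. Let $k$ be an integer with $Cn^{1-1/\sigma}\le k\le n/h-C$, and let $G$ be an $n$-vertex graph with
\[
\ore(G)\ge\delta(n,k)+\tau(H)-1 .
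\]
Then $\til(H,G)\ge k$.
\end{thm}

In this range, the least minimum degree forcing $k$ disjoint copies of $H$ therefore lies between $\lceil\delta(n,k)\rceil$ and $\lceil\delta(n,k)\rceil+\tau(H)-1$. It is determined exactly if $\tau(H)=1$. This covers all graphs with a colour-critical edge and all cycles other than $C_4$. For complete multipartite $H$, the upper value is the true one under a parity condition. The order $n^{1-1/\sigma}$ in the range of $k$ cannot be lowered in general. Section~\ref{sec:sharp} gives the constructions.

Our second result is a sharp form of both parts of Theorem~\ref{thm:old}.

\begin{thm}\label{thm:stab}
For every $H$ there are constants $c,C>0$ with the following property. Let $k$ be a real number with $Cn^{1-1/\sigma}\le k\le n/h$, and let $G$ be an $n$-vertex graph with $\ore(G)\ge\delta(n,k)$. Then
\[
\til(H,G)\ge k+c\cdot\min\Big\{\frac{D_k(G)}{n},\ \frac nh-k\Big\}-C .
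\]
\end{thm}

So, for all $x>0$, the error in Theorem~\ref{thm:old} can be replaced by a constant depending only on $H$, and $\epsilon'$ can be taken proportional to $\min\{\epsilon,1-x\}$. For $0<x<1$, a graph with $\til(H,G)\le k+O(1)$ is within $O(n)$ edges of a bottleneck graph, where previously only $o(n^2)$ was known. The endpoint $k=n/h$ recovers the theorems of~\cite{SZ} and~\cite{GGWZ}, with an unspecified constant.

The third result concerns degree sequences.

\begin{thm}\label{thm:seq}
Let $x\in(0,1]$ and $\epsilon>0$, let $n$ be large, and put $m=m(n,xn/h)$. Suppose that the degree sequence $d_1\le\dots\le d_n$ of $G$ satisfies
\begin{equation}\label{eq:seq}
d_i\ge n-m-\frac{\sigma}{\omega}\,(m-i)\qquad\text{for }\ \frac{(1-x)n}{r-1}<i\le m .
\end{equation}
Then $\til(H,G)\ge(x-\epsilon)n/h$.
\end{thm}

For $x=1$ this is the main theorem of~\cite{HLT}. For $x<1$, the line in~\eqref{eq:seq} lies strictly below that in~\eqref{eq:HLT} at every $i<m$, and the first $(1-x)n/(r-1)$ degrees are unrestricted, as in~\cite{PS}. When $H$ is complete $r$-partite with classes of sizes $\sigma,\omega,\dots,\omega$, for instance a clique, no segment of the line can be lowered.

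The proofs of Theorems~\ref{thm:exact} and~\ref{thm:stab} start from the idea of~\cite{HHP} of analysing a fractional cover. We use it to show that sparse sets of about $m(n,k)$ vertices are the only obstacle to a larger tiling. We then count exactly around these sets.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains notation and classical tools. Section~\ref{sec:weighted} treats fractional tilings and proves Theorem~\ref{thm:seq}. In Section~\ref{sec:sequences} we reduce Theorems~\ref{thm:exact} and~\ref{thm:stab} to one statement about sequences of graphs, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:sharp} gives extremal examples. Sections~\ref{sec:compare} and~\ref{sec:further} discuss the origin of the methods and what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The \emph{non-degree} of a vertex in an $n$-vertex graph is $\nd(v)=n-\deg v$, so $v$ counts as its own non-neighbour. We write $K_q(M)$ for the complete $q$-partite graph with classes of size $M$, and $y^{\pm}=\max\{\pm y,0\}$.

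When we work with a sequence of graphs, we suppress its index and discard finitely many terms freely. Asymptotic notation refers to the sequence and is uniform over vertices. Implicit constants may depend on the sequence, and those in $\Omega(\cdot)$ are positive.

\subsection{Bottle graphs}
Put $a=(r-1)\sigma$, $w=h-\sigma$ and $\rho=w/a=\omega/\sigma\ge1$. For $p\in[r]$, let $B_p$ be the complete $p$-partite graph with $p-1$ classes of size $w$ and one class of size $a$. Its order is $b_p=a+(p-1)w$. Let $B_0$ be the graph with no vertices, and let $b_0=0$. Write $B=B_r$ and $b=b_r=(r-1)h$. Cyclically permuting the $r-1$ larger colour classes of $H$ tiles $B$ with $r-1$ copies of $H$. Hence
\begin{equation}\label{eq:BH}
\til(H,G)\ge(r-1)\til(B,G).
\end{equation}

Given $p\ge1$, put $(q,\theta)=(p,w-a)$ if $a<w$, and $(q,\theta)=(p+1,w)$ if $a=w$. Let $\mathbf e_i$ be the unit vectors of $\mathbb Z^q$, let $\mathbf 1$ be their sum, and let $\mathbf x_i=w\mathbf 1-\theta\mathbf e_i$. Each $\mathbf x_i$ lists the numbers of vertices that a copy of $B_p$ can take from the classes of a complete $q$-partite graph. We have
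\begin{equation}\label{eq:id}
\sum_{l=1}^q\mathbf x_l=b_p\mathbf 1,\qquad w\sum_{l=1}^q\mathbf x_l-b_p\mathbf x_i=b_p\theta\,\mathbf e_i .
\end{equation}

\subsection{Classical extremal results}
We use the following facts, where $N\to\infty$.
\begin{itemize}[leftmargin=2em]
\item (K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST}.) A $K_{\sigma,h}$-free graph of order $N$ has $O(N^{2-1/\sigma})$ edges.
\item (Erd\H{o}s--Stone~\cite{ESt}.) For $p\ge2$, a graph of order $N$ with $(1-\frac1{p-1}+\Omega(1))N^2/2$ edges contains $K_p(w)$.
\item (Erd\H{o}s--Simonovits stability~\cite{Sim}.) An $H$-free graph of order $N$ with at least $(1-\frac1{r-1}-o(1))N^2/2$ edges differs from an $(r-1)$-partite Tur\'an graph in $o(N^2)$ edges.
\item (Supersaturation~\cite{ESi}.) For fixed $q$ and $M$, a subset of $[N]^q$ of size $\Omega(N^q)$ contains $\Omega(N^{qM})$ products of $q$ disjoint $M$-sets.
\end{itemize}

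\section{Tilings in weighted graphs}\label{sec:weighted}

A \emph{weighted graph} is a finite graph $R$, possibly with loops, with positive vertex weights $\lambda$ of sum $1$. Here $\nd(z)$ denotes the weight of the set of non-neighbours of $z$, which contains $z$ unless $z$ is looped. A \emph{$p$-clique} is a sequence $Q=(z_1,\dots,z_p)$ of pairwise adjacent vertices, so only looped vertices can repeat. Independent sets contain no looped vertices.

\begin{defn}
Give positions $1,\dots,p-1$ of a $p$-clique the \emph{coefficient} $w$, and position $p$ the coefficient $a$. For $\cc:V(R)\to\mathbb R$ put $\cc(Q)=w\sum_{i<p}\cc(z_i)+a\,\cc(z_p)$.

A \emph{fractional tiling} assigns numbers $y_Q\ge0$ to the $p$-cliques so that the load of each vertex $z$ is at most $\lambda(z)$. Here $Q$ loads $z_i$ by $y_Q$ times the coefficient of position $i$. The largest possible \emph{size} $\sum_Qy_Q$ is denoted by $\nu_p(R)$. A \emph{cover} is a function $\cc\ge0$ with $\cc(Q)\ge1$ for all $p$-cliques $Q$.
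\end{defn}

Clearly $\nu_p(R)\le1/b_p$. By LP duality, $\nu_p(R)$ is the minimum of $\int\cc\,d\lambda$ over all covers. The next lemma is a standard use of regularity.

\begin{lem}\label{lem:reg}
Let $\gamma>0$, let $G$ be a graph of sufficiently large order $n$, and let $L$ be a possibly empty clique of $G$. There is a weighted graph $R$ whose vertices are disjoint subsets of $V(G)$, called clusters, of equal size and equal weight, such that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item the clusters cover all but $\gamma n$ vertices, and unlooped clusters are disjoint from $L$;
\item $\nd_R(Z)\le\nd_G(v)/n+\gamma$ whenever $v$ lies in the cluster $Z$;
\item the union of an independent set of $R$ spans at most $\gamma n^2$ edges of $G$;
\item $\til(B_p,G)\ge(\nu_p(R)-\gamma)n$ for $2\le p\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the degree form of the Regularity Lemma (see~\cite{KS}) with parameters $\epsilon\ll d\ll\gamma$, starting from the partition $\{L,V(G)\setminus L\}$. At most $\epsilon n$ vertices lie outside the clusters. After deleting at most $(d+\epsilon)n$ edges at each vertex, the clusters are independent, and every pair of clusters is empty or $\epsilon$-regular of density at least $d$. Join the pairs of the latter kind, and put a loop on each cluster inside $L$. This gives (R1)--(R3).

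Let $n'$ be the number of vertices in clusters, and let $y$ be an optimal fractional tiling. For each $Q$, remove $\lfloor(1-\gamma/2)y_Qn'\rfloor$ copies of $B_p$ one at a time, with classes in the clusters listed by $Q$. A $\gamma/2$ fraction of each cluster always remains unused, and a repeated cluster is a clique of $G$. So the next copy exists by the embedding lemma for regular pairs~\cite{KS}. There are boundedly many $Q$, and (R4) follows.
\end{proof}

Part (a) of the next lemma is a variant of the stability theorem of~\cite{HHP}, and the greedy clique in its proof is taken from there.

\begin{lem}\label{lem:cover}
Let $2\le p\le r$, $w/b_p\le\mu<1/(p-1)$ and $\xi=1-(p-1)\mu$. For every $\eta>0$ there is $\gamma>0$ such that the following holds for each weighted graph $R$ whose unlooped vertices have non-degree at most $\mu+\gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mu>w/b_p$ and $\nu_p(R)\le\xi/a+\gamma$, then $R$ has $p-1$ disjoint independent sets, each of weight at least $\mu-\eta$.
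\item If $\mu=w/b_p$ and $\nu_p(R)<1/b_p$, then $R$ has an independent set of weight at least $\mu-\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a sequence of counterexamples with $\gamma\to0$, and put $\mu'=\mu+\gamma$. It suffices to find a set $Z$ of weight at least $j\mu-o(1)$ that contains no $(j+1)$-clique, where $j=p-1$ in (a) and $j\ge1$ in (b). Indeed, such a set has no looped vertex, so we can greedily choose a $j$-clique in it. The common neighbourhoods in $Z$ of the $(j-1)$-subsets of this clique are independent and pairwise disjoint. Each has weight at least $\lambda(Z)-(j-1)\mu'\ge\mu-o(1)$.

In (a), let $\cc$ be an optimal cover, so that $0\le\cc\le1/a$. In (b), let $\cc$ be an optimal cover minus $1/b_p$, so that $\int\cc\,d\lambda<0$ and $\cc(Q)\ge0$ for all $p$-cliques $Q$.

We extend cliques by the following rule. If the clique contains a looped vertex, repeat that vertex. Otherwise append a common neighbour with the least value of $\cc$. As $(p-1)\mu'<1$, the rule extends the empty clique to a $p$-clique $Q=(z_1,\dots,z_p)$. The values $\alpha_i=\cc(z_i)$ are nondecreasing, and $\lambda\{\cc<\alpha_i\}\le(i-1)\mu'$.

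Let $\cc^*$ be the nondecreasing rearrangement of $\cc$ on $(0,1)$. Let $g$ equal $\alpha_i$ on $((i-1)\mu',i\mu']$ for $i<p$, and $\alpha_p$ on $((p-1)\mu',1)$. Then $\cc^*\ge g$. With $E=\int(\cc^*-g)\ge0$, we get
\begin{equation}\label{eq:cover}
\int\cc\,d\lambda=\frac\xi a\,\cc(Q)+\frac{b_p\mu-w}{a}\sum_{i<p}\alpha_i+E-\gamma\sum_{i<p}(\alpha_p-\alpha_i).
\end{equation}

In (a) we have $\cc(Q)\ge1$, so~\eqref{eq:cover} gives $\alpha_{p-1}=o(1)$ and $E=o(1)$. Thus $Z=\{\cc<1/b_p\}$ has weight at least $(p-1)\mu-o(1)$. It contains no $p$-clique, because $\cc$ is a cover.

In (b) we have $\alpha_p>\alpha_1$, since otherwise $\cc\ge\alpha_1=\cc(Q)/b_p\ge0$. Rescale $\cc$ so that $\alpha_p-\alpha_1=1$. Now~\eqref{eq:cover} gives $\cc(Q)=o(1)$ and $E=o(1)$. Along a subsequence, there are fixed $j\in[p-1]$ and $\zeta>0$ with $\alpha_j-\alpha_1=o(1)$ and $\alpha_{j+1}-\alpha_1\ge\zeta$. Since $E=o(1)$, the set $Z=\{\cc<\alpha_1+a\zeta/(2b_p)\}$ has weight at least $j\mu-o(1)$.

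Suppose that $Z$ contains a $(j+1)$-clique, and extend it by our rule to $Q'=(z_1',\dots,z_p')$. Each step of $g$ has length $\Omega(1)$ and $E=o(1)$, so $\lambda\{\cc\le\alpha_i+o(1)\}>(i-1)\mu'$ for every $i$. Hence $\cc(z_i')\le\alpha_i+o(1)$ for $i\ge j+2$. (If $z_i'$ repeats an earlier vertex, this follows from the bound for that vertex.) For $i\le j+1$ use $z_i'\in Z$, and note that position $j+1$ has coefficient at least $a$. We obtain
\[
\cc(Q')\le\cc(Q)+\frac{a\zeta}2-a\zeta+o(1)<0,
\]
a contradiction.
\end{proof}

The fractional form of Theorem~\ref{thm:seq} is proved on the primal side.

\begin{lem}\label{lem:seq}
Let $w/b\le\mu<1/(r-1)$ and $\xi=1-(r-1)\mu$. Let $R$ be a weighted graph without loops such that $\lambda\{\nd>\mu+t\}\le\mu-\rho t$ for all $t\in[0,\xi]$. Then $\nu_r(R)\ge\xi/a$.
\end{lem}

\begin{proof}
For a fractional tiling $y$, let $W(z)$ be $\lambda(z)$ minus the load of $z$. Among the tilings of maximum size, choose one that minimizes $\sum_zW(z)\nd(z)$. Put $Y=a\sum_Qy_Q$ and suppose that $Y<\xi$. As $\mu\ge\rho\xi$,
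\[
W(V(R))=1-Y-(r-1)\rho Y>(r-1)(\mu-\rho Y)>0 .
\]

The support of $W$ contains no $r$-clique. We apply Erd\H{o}s's degree majorization argument~\cite{Erd} to it. Choose a vertex of the support whose non-neighbourhood there has the least $W$-weight, split off this non-neighbourhood as a part, and repeat inside what remains. The chosen vertices form a clique, so there are at most $r-1$ parts. Hence some part $P$ has $W(P)>\mu-\rho Y$. By construction, the non-neighbours of any vertex of $P$ have $W$-weight at least $W(P)$. Let $v$ be a vertex of $P$ with the least non-degree in $R$.

For $Q=(z_1,\dots,z_r)$ with $y_Q>0$, let $\phi(Q)$ be the sum of the coefficients of the positions held by non-neighbours of $v$. We claim that $\phi(Q)\ge w$. Suppose not. If $a=w$, then $(z_1,\dots,z_r,v)$ is a clique. If $a<w$, then $(z_1,\dots,z_{r-1},v)$ is a clique, and we first move a small part of $y_Q$ to it, keeping $W(v)>0$. In both cases, index the coordinates in~\eqref{eq:id} by this clique and take $i=q$. Then $\mathbf x_q$ corresponds to an $r$-clique with positive $y$-value. A small multiple of the second identity in~\eqref{eq:id} raises the load of $v$ and changes no other load. This increases the size, which is impossible.

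If $\phi(Q)<w+a$, then $v$ has exactly one non-neighbour $z$ in $Q$, and its coefficient is $w$. We can replace $z$ by $v$ in a small part of $y_Q$, so the choice of $y$ gives $\nd(z)\ge\nd(v)$. Let $t\in[0,Y]$ be the sum of $ay_Q$ over all $Q$ with $\phi(Q)\ge w+a$. Then
\[
\nd(v)\ge W(P)+\sum_Q\phi(Q)y_Q>(\mu-\rho Y)+\rho Y+t=\mu+t .
\]
Count the unused weight on $P$ and the loads on the vertices $z$ above. This shows that the vertices of non-degree at least $\nd(v)$ have weight at least $W(P)+\rho(Y-t)>\mu-\rho t$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Put $s=x\sigma n/h$, so that $m-\rho s=(1-x)n/(r-1)$. For $t\in[0,s]$, apply~\eqref{eq:seq} with $i=\min\{\lfloor m-\rho t\rfloor+1,\lfloor m\rfloor\}$. It shows that at most $m-\rho t$ vertices have non-degree greater than $m+t+1$. Apply Lemma~\ref{lem:reg} with $L=\emptyset$ and a small $\gamma$. By (R1) and (R2), the resulting loopless graph $R$ satisfies the hypothesis of Lemma~\ref{lem:seq} with $\mu=m/n+2\gamma$ and $\xi=s/n-2(r-1)\gamma$. By (R4) and~\eqref{eq:BH}, $\til(H,G)\ge s/\sigma-O(\gamma n)$.
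\end{proof}

\section{Koml\'os's Theorem for sequences of graphs}\label{sec:sequences}

Write $\tau=\tau(H)$ and $\kappa=(r-1)(\tau-1)$.

\begin{thm}\label{thm:main}
Consider a sequence of graphs $G$ of orders $n\to\infty$, with real numbers $s\le\sigma n/h$ such that $s/n^{1-1/\sigma}\to\infty$. Put $m=(n-s)/(r-1)$, $u=n/h-s/\sigma$ and $D=D_{s/\sigma}(G)$. Suppose that
\begin{equation}\label{eq:ore}
\nd(v)+\nd(v')\le2m\qquad\text{for all distinct non-adjacent }v,v'.
\end{equation}
Then each of the following holds along some subsequence.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\til(H,G)\ge s/\sigma+\Omega(\min\{D/n,u\})-O(1)$.
\item If $u\to\infty$, then $\til(H,G)\ge\lfloor(s-\kappa)/\sigma\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:stab}]
If Theorem~\ref{thm:stab} fails, take a counterexample for each $C\in\mathbb N$, with $c=1/C$. The orders tend to infinity because $Cn^{1-1/\sigma}\le n$. With $s=\sigma k$, this sequence contradicts (I). Likewise, counterexamples to Theorem~\ref{thm:exact} with $C\to\infty$ contradict (II) with $s=\sigma k+\kappa$.
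\end{proof}

Before proving Theorem~\ref{thm:main}, we deal with graphs that have no large sparse set.

\begin{lem}\label{lem:nonext}
Let $2\le p\le r$, $\mu=w/b_p$ and $\eta>0$. Consider a sequence of graphs $F$ of orders $N\to\infty$, each with a clique $L$ outside which all vertices have non-degree at most $(\mu+o(1))N$. Suppose that every set of at least $(\mu-\eta)N$ vertices spans at least $\eta N^2$ edges. Let $q$ be as in~\eqref{eq:id}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $v\notin L$ there is a copy of $K_q(w)$ whose first $p-1$ classes lie in $N(v)$, and which avoids any prescribed set of $o(N)$ vertices.
\item $\til(B_p,F)\ge N/b_p-O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\xi=1-(p-1)\mu=a/b_p$ and fix $v\notin L$. We first show that there are $\Omega(N^q)$ cliques $(z_1,\dots,z_q)$ with $z_1,\dots,z_{p-1}\in N(v)$. For $i\le p-1$, suppose that $z_1,\dots,z_{i-1}\notin L$ have been chosen. Together with $v$, they have at least $(\xi-o(1))N$ common neighbours. If at least half of these lie in $L$, choose all of $z_i,\dots,z_q$ among those in $L$. Otherwise choose $z_i$ among those outside $L$. If we reach $z_1,\dots,z_{p-1}\notin L$, these vertices have at least $(\xi-o(1))N$ common neighbours. When $a<w$, any of them serves as $z_p$. When $a=w$ we have $\xi=\mu$, so they span at least $\eta N^2$ edges $z_pz_{p+1}$. This proves the count.

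Put $M=b_p^2$. Say that a copy of $K_q(M)$ with ordered classes is \emph{attached} to $v$ if its first $p-1$ classes lie in $N(v)$. By supersaturation, there is $\zeta>0$ such that, for each $v\notin L$, a uniformly random $q$-tuple of $M$-sets forms a copy attached to $v$ with probability at least $\zeta$. This gives (a).

Let $\vartheta>0$ be a sufficiently small constant, and take $\lfloor\vartheta N\rfloor$ independent random tuples. By the Chernoff and Markov inequalities, with positive probability each $v\notin L$ has at least $\zeta\vartheta N/2$ attached tuples, and at most $(qM\vartheta)^2N$ pairs of tuples intersect. Discard the tuples that meet another tuple or do not form a $K_q(M)$. We obtain a family $\mathcal A$ of disjoint copies of $K_q(M)$, with at least $\zeta\vartheta N/4$ members attached to each $v\notin L$.

By~\eqref{eq:id},
\[
M\mathbf 1=b_p\sum_l\mathbf x_l,\qquad M\mathbf 1+b_p\theta\mathbf e_p=(b_p+w)\sum_l\mathbf x_l-b_p\mathbf x_p .
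\]
So each member of $\mathcal A$ has a perfect $B_p$-tiling. It still has one if we add to its $p$-th class any $b_p\theta$ outside vertices to which it is attached. When $a=w$, we place the new vertices in the $b_p+w$ copies of type $\mathbf x_{p+1}$, which avoid the last class and have enough room.

Apply Lemma~\ref{lem:reg} to $F-V(\mathcal A)$, with its parameter tending to zero slowly. In the resulting graph $R$, unlooped clusters have non-degree at most $\mu+O(\vartheta)$. By (R3), $R$ has no independent set of weight at least $\mu-\eta/2$. Lemma~\ref{lem:cover}(b) gives $\nu_p(R)=1/b_p$. Thus some $B_p$-tiling of $F-V(\mathcal A)$ leaves only $o(N)$ vertices uncovered.

While at least $5b_p\theta/\zeta$ of these lie outside $L$, averaging gives an unused member of $\mathcal A$ attached to $b_p\theta$ of them, and we absorb them into it. The averaging remains valid because only $o(N)$ members are ever used. Finally, the uncovered vertices of $L$ form a clique, so all but fewer than $b_p$ of them can be tiled.
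\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Pass to a subsequence along which $hs/(\sigma n)$ tends to some $x\in[0,1]$. Fix a constant $\beta>0$ that is sufficiently small in terms of $H$ and $x$. Note that
\begin{equation}\label{eq:slack}
m-\rho s=\frac{hu}{r-1},\qquad m\ge\frac{wn}b\ge\frac nr .
\end{equation}
By~\eqref{eq:ore}, the vertices of non-degree greater than $m$ form a clique. The bound
\begin{equation}\label{eq:done}
\til(H,G)\ge s/\sigma+\Omega(u)-O(1)
\end{equation}
implies both (I) and (II). We therefore assume that no subsequence satisfies~\eqref{eq:done}.

\subsection{Overview of the proof}
We split off as many sparse sets $V_1,\dots,V_j$ of size about $m$ as possible, and call the remainder $A$. If $V_i$ has noticeably more than $m$ vertices, then it contains many disjoint stars, whose centres can play the role of vertices of $A$. Together with Lemma~\ref{lem:nonext}, this yields~\eqref{eq:done} unless $r-1$ of the sets $V_i$ have vertices to spare.

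In the remaining case, any $\sigma$ vertices of $A$ are essentially worth one copy of $H$. Edges inside the sets $V_i$ give further copies, in proportion to their number divided by $n$. This proves (I). For (II) we show that either $|A|\ge s-\kappa$, or the shortfall is made up by copies of $H$ with fewer than $\sigma$ vertices in $A$.

\subsection{The sparse sets}
Call a set \emph{sparse} if it has $m+o(n)$ vertices and spans $o(n^2)$ edges. Let $j\ge0$ be the largest number such that, along some subsequence, $G$ has disjoint sparse sets $U_1,\dots,U_j$. Pass to that subsequence. By~\eqref{eq:slack} we have $j\le r$, and $j=r$ is possible only if $x=1$ and $a=w$.

\begin{claim}\label{cl:j}
If $x<1$, then $j=r-1$.
\end{claim}

\begin{proof}
Since~\eqref{eq:done} fails, $\til(H,G)\le s/\sigma+o(n)$. Suppose that $x>0$. Apply Lemma~\ref{lem:reg} with $L=\{\nd>m\}$ and with $\gamma\to0$ slowly. By (R4) and~\eqref{eq:BH}, $\nu_r(R)\le s/(an)+o(1)$. Lemma~\ref{lem:cover}(a) with $\mu=\lim m/n$, together with (R3), gives $r-1$ disjoint sparse sets.

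If $x=0$, deleting a maximum $H$-tiling leaves an $H$-free graph on $n-o(n)$ vertices. Fewer than $h$ of them lie in the clique $\{\nd>m\}$. The Erd\H{o}s--Simonovits stability theorem gives the required sets.
\end{proof}

\begin{claim}\label{cl:partition}
There is a partition $V(G)=V_1\sqcup\dots\sqcup V_j\sqcup A$, and a set of $o(n)$ \emph{bad} vertices (the others being \emph{good}), such that:
\begin{enumerate}[label=(P\arabic*)]
\item each $V_i$ is sparse;
\item each vertex of $V_i$ has at most $2\beta n$ neighbours in $V_i$ and at most $2\beta n$ non-neighbours outside $V_i$;
\item each vertex of $A$ has at least $\beta n/2$ neighbours in every $V_i$;
\item each good vertex has $o(n)$ non-neighbours outside its own part, and each bad vertex has non-degree at most $m+o(n)$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $\vartheta=o(1)$ so that $\big||U_i|-m\big|\le\vartheta n$, and so that all but $\vartheta n$ vertices of $U_i$ have at most $\vartheta n$ neighbours in $U_i$. Call these vertices \emph{typical}. They have non-degree at least $m-2\vartheta n$. By~\eqref{eq:ore}, a vertex with a typical non-neighbour other than itself has non-degree at most $m+2\vartheta n$.

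Let $V_i$ be the set of vertices with at most $\beta n$ neighbours in $U_i$. The last bound applies to each of them, so each has at most $(\beta+3\vartheta)n$ non-neighbours outside $U_i$. In particular, the sets $V_i$ are disjoint. Similarly, a typical vertex of $U_i$ has at most $4\vartheta n$ non-neighbours outside $U_i$. So there are $o(n^2)$ non-edges between $U_i$ and its complement, and hence $|V_i\triangle U_i|=o(n)$. This gives (P1)--(P3), and shows that there are $o(n^2)$ non-edges between different parts.

Let $\vartheta'\to0$ sufficiently slowly, and call a vertex bad if it has more than $\vartheta'n$ non-neighbours outside its own part. There are $o(n)$ bad vertices. Every bad vertex of $A$ has a typical non-neighbour, as does every vertex outside $A$. This gives (P4).
\end{proof}

The following greedy consequence of (P4) will be used repeatedly.
\begin{enumerate}[label=(G)]
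\item Given subsets of size $\Omega(n)$ in some of the sets $V_i$, we can choose any bounded number of good vertices in each, so that vertices chosen in different subsets are adjacent. Any prescribed $o(n)$ vertices can be avoided.
\end{enumerate}

Put $t_i=|V_i|-m$. Let $e_i$ be the number of edges inside $V_i$, and let $f_i$ be the number of non-edges between $V_i$ and its complement.

\begin{claim}\label{cl:stars}
We have $t_i+f_i/n\le3re_i/n$. Moreover, $G[V_i]$ contains at least $t_i^++e_i/n-O(1)$ disjoint copies of $K_{1,w}$.
\end{claim}

\begin{proof}
Let $m+y$ be the largest non-degree of a vertex of $V_i$. If $y>0$, then by (P2) and~\eqref{eq:ore} more than half of the vertices of $V_i$ have non-degree at most $m-y$. So in any case the average non-degree on $V_i$ is at most $m$. That is, $|V_i|^2-2e_i+f_i\le m|V_i|$. Dividing by $|V_i|\ge n/r-o(n)$ gives the first assertion.

Take a maximal family of disjoint copies of $K_{1,w}$ in $G[V_i]$, say of size $N$. The rest of $G[V_i]$ has maximum degree below $w$, so $e_i\le wn+2\beta(w+1)Nn$ by (P2). As $\beta$ is small, $N\ge(3r+1)(e_i/n-w)$. It remains to use $t_i^+\le3re_i/n$.
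\end{proof}

\subsection{Balancing the parts}
Put $p=r-j$. Suppose for a moment that $x=1$ and $p\ge1$. Then $m=(w/b_p+o(1))|A|$. By the maximality of $j$, there is $\eta>0$ such that every set of at least $m-\eta n$ vertices of $A$ spans at least $\eta n^2$ edges. So for $p\ge2$, Lemma~\ref{lem:nonext} applies to $G[A]$, even after deleting $o(n)$ vertices. As the clique $L$ we take the good vertices of $A$ with non-degree greater than $m$; this is allowed by (P4).

It follows that $G[A]$ contains a copy of $K_q(w)$ avoiding any $o(n)$ given vertices. For $p\ge2$ this is Lemma~\ref{lem:nonext}(a), or trivial if $A=L$. For $p=1$ it is trivial if $a<w$. If $p=1$ and $a=w$, it holds because $A$ spans $\Omega(n^2)$ edges.

\begin{claim}\label{cl:tile}
Suppose that $x>0$. Let $S$ be a set of $O(1)$ vertices, and let $\ell=s/a+o(n)$ be an integer. Suppose that each $G[V_i\setminus S]$ contains $g_i=o(n)$ disjoint copies of $K_{1,w}$. Put
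\[
y_i=|V_i\setminus S|-g_i-w\ell\quad(i\in[j]),\qquad y_0=|A\setminus S|+\sum_ig_i-b_p\ell .
\]
\begin{enumerate}[label=(\alph*)]
\item If $p=1$ and $y_0,\dots,y_j\ge0$, then $\til(B,G-S)\ge\ell$. This part does not use the maximality of $j$.
\item If $x=1$, $S=\emptyset$ and $\sum_{i\ge1}y_i^+\le n-b\ell$, then $\til(B,G)\ge\ell-O(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
Delete $S$ and fix the stars. When counting vertices in parts, we count the centres of the stars in $A$. We remove copies of $B$ one at a time, each time lowering $\ell$ by one and updating the surpluses $y_i$. A copy is \emph{standard} if it has $w$ vertices in each $V_i$ and $b_p$ in $A$; removing it changes no surplus. Steps~1 and~2 remove only $o(n)$ copies. So all new vertices chosen there can be taken good, unused and outside the stars.

\emph{Step 1: making $y_1,\dots,y_j$ nonnegative.} This is needed only in (b). There $y_i=o(n)$ and $\sum_{i\ge0}y_i=n-b\ell$, so the hypothesis says that $y_0\ge\sum_{i\ge1}y_i^-$. Suppose that $y_i<0$ for some $i\ge1$.

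If $p\ge1$, take a copy of $K_q(w)$ in $A$ and extend it by (G) to a copy of $K_{q+j}(w)$. Dropping $\theta$ of its vertices in $V_i$ leaves a copy of $B$. Removing this copy raises $y_i$ by $\theta$, lowers $y_0$ by $\theta$, and changes no other surplus.

If $p=0$, then $y_0>0$, so there is an unused vertex $v$ that lies in $A$ or is a centre. There is a copy of $B=K_r(w)$ in $N(v)$ with one class in each of $V_1,\dots,V_r$. For $v\in A$ this follows from (P3) and (G). For a centre, use its leaves as one class and apply (P2) and (G). Replace a vertex of the class in $V_i$ by $v$. Removing this copy raises $y_i$ by one and lowers $y_0$ by one.

After $o(n)$ repetitions, $y_1,\dots,y_j\ge0$ and $y_0\ge-O(1)$. If $p=0$, discard the remaining centres and the rest of $A$, and go to Step~3.

\emph{Step 2: covering the centres and the bad vertices of $A$ by standard copies.} A bad vertex of $A$ lies in a copy of $B_p$ in $A$ whose other vertices are good and unused. This is trivial for $p=1$, and follows from Lemma~\ref{lem:nonext}(a) for $p\ge2$. By (P3) and (G), the copy extends to a standard one.

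For a centre $v$, use its leaves as one class. By (P2) and (G), they extend to a copy of $K_j(w)$ in $N(v)$ with one class in each $V_i$. Let $A'$ be the set of unused good vertices of $A$ that are adjacent to $v$ and to this whole copy. By (P2),
\[
|A'|\ge|A|-3b\beta n\ge(p-1)m+\Omega(n).
\]
So $G[A']$ contains $K_p(w)$. Indeed, this is trivial if $p=1$ or if $A'$ has $pw$ vertices in the clique $\{\nd>m\}$, and otherwise it follows from the Erd\H{o}s--Stone Theorem. Take a copy of $B_p$ in $A'$ and replace one of its vertices by $v$. This completes a standard copy.

\emph{Step 3: the remaining copies.} We still have $\ell=s/a+o(n)$. What remains of $A$ consists of at least $b_p\ell-O(1)$ good vertices. It contains $\ell'=\ell-O(1)$ disjoint copies of $B_p$, where $\ell'\le\ell$. This is trivial for $p\le1$, and follows from Lemma~\ref{lem:nonext}(b) for $p\ge2$. In (a) we can take $\ell'=\ell$.

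We extend these copies into $V_1,\dots,V_j$ in turn. Choose $w\ell'$ remaining vertices of $V_i$. Form a bipartite graph between them and the current partial copies, each taken $w$ times. Join a vertex to a partial copy if it is adjacent to all of that copy. By (P2) and (P4), each vertex of this bipartite graph misses at most $2b\beta n<w\ell'/2$ vertices on the other side. Hall's Theorem gives a perfect matching, which is the desired extension.
\end{proof}

\begin{claim}\label{cl:reduce}
Along a subsequence, there are a constant $c_0>0$ and a partition $V_1\sqcup\dots\sqcup V_{r-1}\sqcup A$ satisfying (P1)--(P4) such that
\begin{equation}\label{eq:spare}
\min\{|V_i|,m\}\ge\rho s+2c_0u-O(1)\qquad\text{for all }i\in[r-1].
\end{equation}
\end{claim}

\begin{proof}
For $x<1$ this follows from Claim~\ref{cl:j} and~\eqref{eq:slack}. Let $x=1$, so that $u=o(n)$. By Claim~\ref{cl:stars}, we can choose $g_i=o(n)$ with $|V_i|-g_i\le m+O(1)$. For a large integer constant $C_0$, put $\ell=\lfloor s/a+u/(r-1)^2\rfloor-C_0$ and $S=\emptyset$. By~\eqref{eq:slack},
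\[
y_i\le\frac{hu}{r-1}+wC_0+O(1)\quad(i\in[j]),\qquad n-b\ell\ge\frac{(r-2)hu}{r-1}+bC_0,
\]
where the $O(1)$ does not depend on $C_0$. Pass to a subsequence along which $I=\{i\in[j]:y_i>0\}$ is constant.

If $|I|\le r-2$, then $\sum_{i\ge1}y_i^+\le n-b\ell$, because $(r-2)w<b$ and $C_0$ is large. If $|I|=r$, then $b=rw$, and the same inequality follows from $\sum_i|V_i|\le n$. In both cases Claim~\ref{cl:tile}(b) and~\eqref{eq:BH} give~\eqref{eq:done}, which we have excluded.

So we may assume that $I=[r-1]$. Then $|V_i|>w\ell$ for $i\in[r-1]$, which together with~\eqref{eq:slack} gives~\eqref{eq:spare}. If $j=r$, merge $V_r$ into $A$. This preserves (P1)--(P4).
\end{proof}

From now on we use this partition, so that $j=r-1$ and $p=1$. Claims~\ref{cl:stars} and~\ref{cl:tile}(a) remain valid for it.

\subsection{The stability part of the statement}
Let $e=\sum_ie_i$, let $f$ be the number of non-edges between different parts, and put
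\[
\Phi=e/n+(|A|-s)^+=o(n).
\]
Since $\sum_it_i=s-|A|$, summing the first assertion of Claim~\ref{cl:stars} gives $s-|A|+f/n\le3re/n$. Also $\sum_i t_i^+\le 3re/n$. Hence
\begin{equation}\label{eq:Phi}
|A|\ge s+\Phi-(3r+1)e/n,\qquad f=O(\Phi n),\qquad\sum_i|t_i|=O(\Phi).
\end{equation}
To reach a bottleneck graph, delete $e$ edges, add $f$ edges, and move $O(\Phi+1)$ vertices between parts. So $D=O((\Phi+1)n)$, and (I) follows from the next claim.

\begin{claim}\label{cl:gain}
Every subsequence has a further subsequence along which
\[
\til(H,G)\ge s/\sigma+\Omega(\min\{\Phi,u\})-O(1).
\]
\end{claim}

\begin{proof}
Suppose first that $x>0$. By Claim~\ref{cl:stars}, we can take $g_i$ at most $t_i^++\min\{e_i/n,c_0u\}$ and within $O(1)$ of this value. By~\eqref{eq:spare}, $|V_i|-g_i\ge\rho s+c_0u-O(1)$. Since $|A|+\sum_it_i^+\ge\max\{|A|,s\}$, we also have
\[
|A|+\sum_ig_i\ge s+\min\{\Phi,c_0u\}-O(1).
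\]
So Claim~\ref{cl:tile}(a) applies with $S=\emptyset$ and $\ell=s/a+\min\{\Phi,c_0u\}/w-O(1)$. Now use~\eqref{eq:BH}.

Suppose next that $x=0$, so that $|A|=o(n)$. For $v\in A$, the box $\prod_i(N(v)\cap V_i)$ has density at least $(\beta/2)^{r-1}$ in $\prod_iV_i$. Among any $\lceil2\sigma(2/\beta)^{r-1}\rceil$ such boxes, a random point lies in at least $2\sigma$ on average. So some $\sigma$ of the boxes have an intersection of density $\Omega(1)$. The corresponding vertices have $\Omega(n)$ common neighbours in each $V_i$. By (G), they form a colour class of a copy of $H$ with no other vertex in $A$. We can repeat this until $O(1)$ vertices of $A$ remain, even after deleting $o(n)$ vertices of $G$.

Call a copy of $H$ \emph{cheap} if it has at most $\sigma-1$ vertices in $A$. If there are $N=o(n)$ disjoint cheap copies, the previous paragraph gives $\til(H,G)\ge(|A|+N)/\sigma-O(1)$. If $\Phi>2e/n$, then $|A|\ge s+\Phi/2$, and $N=0$ suffices. So assume that $\Phi\le2e/n$, and thus $f=O(e)$. By~\eqref{eq:Phi}, it is enough to find $(3r+1)e/n-O(1)$ disjoint cheap copies.

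Pass to a subsequence along which $e=\Omega(sn)$ or $e=o(sn)$. In the first case put $X=V(G)\setminus A$. In the second case $|A|=(1+o(1))s$, and we put
\begin{equation}\label{eq:X}
X=\{v\notin A:\ v\text{ has more than }|A|/(4h)\text{ non-neighbours in }A\}.
\end{equation}
In both cases $|X|=O(e/s)$.

A \emph{seed} is a subgraph of some $G[V_i]$ that is either a copy of $K_{\sigma,h}$, or a copy of $K_{1,h}$ with no leaf in $X$. Take a maximal family of disjoint seeds, say of size $N$. At most $4h\beta Nn$ of the $e$ edges meet a seed. Of the other edges, at most $hn$ have an end outside $X$. By the K\H{o}v\'ari--S\'os--Tur\'an Theorem, $O(|X|n^{1-1/\sigma})=o(e)$ of them lie inside $X$. Therefore
\[
e\le4h\beta Nn+hn+o(e).
\]
As $\beta$ is small, $N\ge(3r+1)e/n-O(1)$. Discard seeds if necessary, so that also $N\le(3r+1)e/n$.

We extend the seeds to disjoint cheap copies one at a time. A copy of $K_{\sigma,h}$ extends, by (P2) and (G), to a copy of $H$ that avoids $A$. Seeds of the other kind occur only when $e=o(sn)$. In that case $N=o(s)$, and all but $o(s)$ vertices of $A$ have at most $\beta n$ non-neighbours outside $A$. At least $3|A|/4$ vertices of $A$ are adjacent to all leaves of the star. So we can choose $\sigma-1$ unused vertices of $A$ with both properties. Together with the centre, they host the smallest colour class of $H$. The leaves host a second class, and (G) supplies the others.
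\end{proof}

\subsection{The exact part of the statement}
Suppose that $u\to\infty$. If $\Phi$ is unbounded, then Claim~\ref{cl:gain} gives (II). So assume that $\Phi=O(1)$. By~\eqref{eq:Phi}, $f=O(n)$, $t_i=O(1)$ and $|A|=s+O(1)\to\infty$. Define $X$ by~\eqref{eq:X}; then $|X|=O(n/s)=o(n)$. Call a vertex of $A$ \emph{exceptional} if it has more than $\beta n/(4\sigma)$ non-neighbours outside $A$. There are $O(1)$ exceptional vertices. Cheap copies are defined as above.

\begin{claim}\label{cl:cheap}
There are $N=O(1)$ disjoint cheap copies of $H$, where $|A|+N\ge s-\kappa$.
\end{claim}

\begin{proof}
Assume that $t_1=\max_it_i$. If $t_1\le\tau-1$, then $|A|=s-\sum_it_i\ge s-\kappa$, and we take $N=0$. Otherwise put $T=\lceil t_1\rceil\ge\tau$ and $N=(r-1)T$, so that $|A|+N\ge s$.

A vertex of $V_1$ with non-degree at most $m$ has at least $T$ neighbours in $V_1$. The other vertices of $V_1$ form a clique, so there are $o(n)$ of them. Take a maximal family of disjoint stars in $G[V_1]$, each of which is a $K_{1,\tau}$ disjoint from $X$ or a $K_{1,h}$ with no leaf in $X$.

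Suppose that the family has fewer than $(h+1)N$ members. Let $Y$ be the set of vertices of $V_1$ outside $X$ and outside the stars. By maximality, each vertex of $Y$ has at most $\tau-1$ neighbours in $Y$, and each vertex of $X\cap V_1$ outside the stars has fewer than $h$. Summing the degrees in $G[V_1]$ over $Y$ gives
\[
T(|V_1|-o(n))\le(\tau-1)|V_1|+h|X|+2\beta(h+1)^2Nn .
\]
As $T-\tau+1\ge T/h$ and $N\le rT$, this is false for small $\beta$. So the family contains $N$ stars of the second kind or $hN$ stars of the first kind.

A star of the second kind extends to a cheap copy as in Claim~\ref{cl:gain}, using $\sigma-1$ non-exceptional vertices of $A$. Any $h$ stars of the first kind contain the star forest from the definition of $\tau$. This forest has at most $h$ vertices, all outside $X$, so they have at least $3|A|/4$ common neighbours in $A$. Among these, choose $\sigma-1$ unused non-exceptional vertices to host the small independent set. By (G), the other $r-2$ independent sets can be placed in $V_2,\dots,V_{r-1}$. In either case we obtain $N$ disjoint cheap copies.
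\end{proof}

Let $S$ be the vertex set of these copies. Choose $\lfloor|A\setminus S|/\sigma\rfloor$ disjoint $\sigma$-subsets of $A\setminus S$, each with at most one exceptional vertex. By (P3), each of them has at least $\beta n/4$ common neighbours in every $V_i$. By (G), it extends to a copy of $H$ whose other vertices lie outside $A$ and avoid any $o(n)$ given vertices.

If $x=0$, we extend all the $\sigma$-sets in this way. If $x>0$, we extend at most $r-2$ of them, so that the number of remaining ones is $(r-1)\ell$ for an integer $\ell$. Then $w\ell\le\rho|A|=\rho s+O(1)$. By~\eqref{eq:spare} and $u\to\infty$, Claim~\ref{cl:tile}(a) applies with all $g_i=0$ after deleting the $O(1)$ vertices used so far. It gives $\ell$ copies of $B$, and hence $(r-1)\ell$ further copies of $H$. In both cases,
\[
\til(H,G)\ge N+\Big\lfloor\frac{|A|-(\sigma-1)N}{\sigma}\Big\rfloor=\Big\lfloor\frac{|A|+N}{\sigma}\Big\rfloor\ge\Big\lfloor\frac{s-\kappa}{\sigma}\Big\rfloor .
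\]
This proves (II) and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Optimality of the bounds}\label{sec:sharp}

In this section $m=m(n,k)$.

\subsection{The degree bound in Theorem~\ref{thm:exact}}
Let $k$ be in the range of Theorem~\ref{thm:exact}, with $C$ large. Take the complete $r$-partite graph of order $n$ with $r-1$ classes of size $\lfloor m\rfloor+1$. Its minimum degree is $\lceil\delta(n,k)\rceil-1$. Its last class has fewer than $\sigma k$ vertices, so its tiling number is below $k$. Thus Theorem~\ref{thm:exact} is exact when $\tau=1$.

If $\tau\ge2$, minimum degree $\delta(n,k)$ does not always suffice. Let $m$ be an odd integer. Take the complete $r$-partite graph with classes of sizes $m+1,m,\dots,m,\sigma k-1$, and add a perfect matching to the first class. The minimum degree is $\delta(n,k)$. Since $\tau\ge2$, every copy of $H$ has at least $\sigma$ vertices in the last class.

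Now let $H$ be complete multipartite, with classes of sizes $\sigma=\sigma_1\le\dots\le\sigma_r$. Suppose that a set of vertices of $H$ induces a graph with maximum degree below $\sigma_2$ and with no $C_3$ or $C_4$. Then it lies in one class or has at most $\sigma_2$ elements. Hence $r-1$ such sets cover at most $\sigma_2+\dots+\sigma_r=h-\sigma$ vertices. This gives $\tau\ge\sigma_2$, and moving a vertex from the first class to the second gives $\tau=\sigma_2$.

If $(\tau-1)(\lfloor m\rfloor+1)$ is even, insert a $(\tau-1)$-regular graph of girth at least $5$ into each large class of the first example. By the count above, every copy of $H$ still has at least $\sigma$ vertices in the last class. The minimum degree is now $\lceil\delta(n,k)\rceil+\tau-2$. So Theorem~\ref{thm:exact} is exact in this case too.

\subsection{The range of $k$}
Let $H=K_{\sigma,t}$ with $\sigma\ge2$ and $t>(\sigma-1)!$. The norm graphs of Alon, R\'onyai and Szab\'o~\cite{ARS} are $H$-free and have minimum degree $\Omega(n^{1-1/\sigma})$. So Theorems~\ref{thm:exact} and~\ref{thm:stab} fail when $k$ is a small multiple of $n^{1-1/\sigma}$. At the other end, Theorem~\ref{thm:exact} cannot include $k=n/h$ in general, because of divisibility obstructions to perfect tilings~\cite{KO}.

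\subsection{The dependence on the edit distance}
Let $m$ and $t\ge1$ be integers with $\sigma k+rt\le m$. Take the complete $r$-partite graph $G$ with $r-1$ classes of size $m-t$ and one of size $\sigma k+(r-1)t$. It satisfies the degree condition of Theorem~\ref{thm:stab}. Every $m$-set spans at least $tm/2$ edges, so $D_k(G)=\Omega(tn)$, while $\til(H,G)\le k+O(t)$. The term $n/h-k$ is needed because $\til(H,G)\le n/h$.

\subsection{The degree sequence}
Let $H$ be complete $r$-partite with classes of sizes $\sigma,\omega,\dots,\omega$, and let $k=xn/h$. We ignore rounding. Let $0<t\le\sigma k$ and $0<\gamma n<\rho t$. Take the $k$-bottleneck graph with independent sets $V_1,\dots,V_{r-1}$ in which the remaining set $A$ is a clique. Choose $A'\subset A$ of size $t$ and $V'\subset V_1$ of size $m-\rho t+\gamma n$, and delete all edges between them. Then~\eqref{eq:seq} fails only at the $\gamma n$ indices following $m-\rho t$, and only by at most $\gamma n$.

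Give weight $1/\sigma$ to the vertices of $A\setminus A'$, and weight $1/(\sigma+\omega)$ to those of $A'\cup(V_1\setminus V')$. Every copy of $H$ has two whole classes in $V_1\cup A$. If one of them meets $V'$, then the other lies in $A\setminus A'$. Otherwise they contain at least $\sigma+\omega$ vertices of weight at least $1/(\sigma+\omega)$. So every copy has weight at least $1$, while the total weight is $k-\gamma n/(\sigma+\omega)$.

\section{Comparing the proofs}\label{sec:compare}

Bottle graphs are due to Koml\'os~\cite{Kom}. The greedy analysis of covers comes from Hladk\'y, Hu and Piguet~\cite{HHP}, who also noted that it can be run on a reduced graph. Lemma~\ref{lem:cover}(b) adds a rescaling, which detects an arbitrarily small deficiency. The random absorbing family in Lemma~\ref{lem:nonext} follows the method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and replaces the use of the Blow-up Lemma in~\cite{SZ,GGWZ}.

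Splitting off sparse sets and correcting their sizes with stars is a known technique for spanning and almost spanning tilings~\cite{KSS,SZ,KO}. Here we count the gain from the stars against the edit distance, and we use copies of $H$ itself, rather than bottle graphs, to reach the exact value and the sublinear range.

Lemma~\ref{lem:seq} uses a fractional version of the exchange argument of Treglown~\cite{Tre} and of~\cite{HLT}. For $x<1$, the improvement comes from applying degree majorization to the uncovered weight.

\section{Further questions}\label{sec:further}

When $\tau(H)\ge2$, outside the complete multipartite cases of Section~\ref{sec:sharp}, Theorem~\ref{thm:exact} leaves up to $\tau(H)$ possible values for the threshold. We do not determine which one is correct. Our proof also gives no explicit values for $c$ and $C$.

Theorem~\ref{thm:seq} retains an error $\epsilon n$, and it would be interesting to find its true order. For perfect triangle tilings, an exact degree sequence theorem was recently proved by Li and Zhang~\cite{LZ}.

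\end{document}
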